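\documentclass[a4paper,12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\iii}{\mathtt{i}}
\newcommand{\jjj}{\mathtt{j}}
\newcommand{\aaa}{\mathtt{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\lv}[1]{\langle #1\rangle}
\newcommand{\rev}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dimloc}{dim_{loc}}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\ge}{\geqslant}
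\renewcommand{\le}{\leqslant}

\begin{document}
\title{The Complete Local Dimension Spectrum for Dominated Planar Self-Affine Sets of Dimension Less Than One}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the whole local dimension spectrum, including its decreasing branch, of quasi-Bernoulli measures on dominated, irreducible, strongly separated planar self-affine sets of dimension less than one. The projections of the pieces may overlap. We assume only that slices in Furstenberg directions have dimension zero. This is necessary for the formula we prove, and it holds for all strongly separated translations under explicit conditions on the matrices. The main step shows that the line through a typical point in a typical Furstenberg direction meets the set only once.
\end{abstract}

\section{Introduction}

Let $\fii_i(x)=A_ix+v_i$, $i\in\{1,\ldots,N\}$, $N\ge2$, be invertible affine contractions of the plane, let $X=\bigcup_i\fii_i(X)$ be their self-affine set, and let $\pi\colon\Sigma\to X$ be the coding map on $\Sigma=\{1,\ldots,N\}^\N$. We work under the \emph{strong separation condition}, which asks that the sets $\fii_i(X)$ be pairwise disjoint, and we identify a measure on $\Sigma$ with its image on $X$. The \emph{local dimension spectrum} of a measure $\mu$ records the dimensions of the sets
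\[
 X(\mu,s)=\Bigl\{x\in X:\dimloc(\mu,x)=\lim_{r\downarrow0}\frac{\log\mu(B(x,r))}{\log r}=s\Bigr\}.
\]
The \emph{multifractal formalism} predicts that it is the Legendre transform of the \emph{$L^q$-spectrum}
\[
 \tau(\mu,q)=\liminf_{r\downarrow0}\frac{\log\sup\sum_i\mu(B(x_i,r))^q}{\log r},
\]
where the balls are disjoint and centered in $X$. Positive $q$ describe the increasing branch of the spectrum and negative $q$ the decreasing branch.

For strongly separated self-similar measures both branches are classical \cite{CM}, and both are known for Bedford--McMullen carpets \cite{King,JR}. For general self-affine measures, Falconer \cite{Falconer} and Barral and Feng \cite{BF} obtained formulas in ranges of positive $q$ for almost all translations. Fraser and Kempton \cite{FrK} computed the $L^q$-spectrum in ranges of positive $q$ under bunching conditions.

To describe the deterministic result closest to ours, suppose that the matrices are dominated, as they are when all entries are positive, and write $X_F$ for the set of Furstenberg directions. Let $\mu$ be a fully supported quasi-Bernoulli measure, for instance a self-affine measure. These notions are recalled in Section \ref{sec:prelim}. For $q\in\R$ define $\tau(q)$ by
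\begin{equation}\label{eq:tau}
 \lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\mu([w])^q\|A_w\|^{-\tau(q)}=0.
\end{equation}
This agrees with Falconer's symbolic spectrum when $\tau(q)/(q-1)\le1$.

\begin{theorem}[Batsis--K\"aenm\"aki--Kempton {\cite[Theorem 1.3]{BKK}}]\label{thm:BKK}
Let $X$ be dominated and assume that $X_F$ has more than one element. Assume that, along every direction in $X_F$, the convex hulls of the sets $\fii_i(X)$ have pairwise disjoint projections. If $q>0$, $q\ne1$, and both $\tau(q)/(q-1)$ and $q\tau'(q)-\tau(q)$ lie in $(0,1)$, then $\dimh X(\mu,\tau'(q))=q\tau'(q)-\tau(q)$.
\end{theorem}

The assumption on projections forces $\dimh X<1$. It is needed because a small ball centered in $X$ can meet many long thin cylinders, and these correspond to overlaps in a projection. Overlaps are especially harmful for $q<0$: a single heavy cylinder next to a light one destroys the large local dimension that the light one should produce. Already for overlapping self-similar measures the formalism can fail for negative $q$; see \cite{Shmerkin05,Testud}. To our knowledge, the decreasing branch has not been determined before for irreducible self-affine systems with overlapping projections.

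We say that $X$ has \emph{thin slices} if $\dimh(X\cap\ell)=0$ for every line $\ell$ parallel to an element of $X_F$. In Theorem \ref{thm:BKK} these intersections have at most one point. Write $s_{\min}$ and $s_{\max}$ for the limits of $\tau'(q)$ as $q\to\infty$ and $q\to-\infty$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $X$ be a dominated and irreducible planar self-affine set with the strong separation condition and $\dimh X<1$. If $X$ has thin slices, then every fully supported quasi-Bernoulli measure $\mu$ satisfies
\begin{equation}\label{eq:mainLq}
 \tau(\mu,q)=\tau(q)\qquad\text{for all }q\in\R,
\end{equation}
with the lower limit being a limit, and
\[
 \dimh X(\mu,s)=\dimp X(\mu,s)=\inf_{q\in\R}\,(qs-\tau(q))\qquad\text{for all }s\in[s_{\min},s_{\max}].
\]
The remaining level sets are empty. Conversely, if \eqref{eq:mainLq} holds for all such $\mu$, then $X$ has thin slices.
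\end{theorem}

Only the norms of the matrices enter the answer, even where the local dimension exceeds one. The hypothesis on slices can be checked from the matrices alone.

\begin{theorem}\label{thm:slices}
Let $X$ be a dominated and irreducible planar self-affine set with the strong separation condition and $\dimh X<1$. Then $X$ has thin slices in each of the following cases:
\begin{enumerate}[(1)]
\item the sets $A_i^{-1}X_F$ are pairwise disjoint;
\item the matrices have algebraic entries and freely generate a free subgroup of $PGL_2(\R)$.
\end{enumerate}
\end{theorem}

Condition (1) is open. It is the separation of directions used by Hueter and Lalley \cite{HL}, here without their bunching condition. Condition (2) is dense, because ping-pong provides an open set of free tuples over $\mathbb{Q}_p$ and $\mathbb{Q}$ is dense in $\R\times\mathbb{Q}_p$.

Theorem \ref{thm:main} rests on a geometric statement: seen from a typical point, $X$ looks like the shift space with the metric $\|A_{\iii\wedge\jjj}\|$.

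\begin{theorem}\label{thm:pointwise}
Let $X$ be as in Theorem \ref{thm:main}, with thin slices, and let $\nu$ be a fully supported quasi-Bernoulli measure. There is $C>0$ such that for $\nu$-almost every $\iii$ there is $c(\iii)>0$ with
\[
 |\pi\iii-\pi\jjj|\ge c(\iii)\,(1+|\iii\wedge\jjj|)^{-C}\,\|A_{\iii\wedge\jjj}\|\qquad\text{for all }\jjj\ne\iii.
\]
For such $\iii$ and for every Borel probability measure $\mu$ on $\Sigma$, the lower and upper local dimensions of $\mu$ at $\pi\iii$ are the lower and upper limits of $\log\mu([\iii|_n])/\log\|A_{\iii|_n}\|$.
\end{theorem}

The projection theorems behind the dimension theory of self-affine measures \cite{BHR,LPZ,CSWZ} describe the projection of a measure at points typical for that same measure. In Theorem \ref{thm:pointwise} the measure $\nu$ may have very small dimension, and its typical points must avoid all of the remaining set.

Above dimension one there is no formula of this kind.

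\begin{prop}\label{prop:example}
There are an open set of dominated irreducible triples of matrices, a probability vector, and two open sets of translations with the following properties. All the resulting sets are strongly separated and have dimension greater than one. For the two kinds of translations, the self-affine measures have different ranges of local dimensions, and different $L^q$-spectra for all sufficiently negative $q$.
\end{prop}

We do not determine the decreasing branch when $\dimh X\ge1$. We also do not know whether thin slices are needed in Theorem \ref{thm:pointwise}.

Here is the idea of the proof. If typical lines met a second piece of $X$, then, locally, a projection of $X$ would contain the sum of a projection of $\nu$ and a Furstenberg measure. Among all such configurations we take one of nearly maximal entropy. Maximality makes the future of the configuration almost independent of its past, so one future satisfies two different linear relations, coming from two pasts. Subtracting them shows that a measure of dimension less than one is almost invariant under translations at many scales, which is impossible. The same scheme proves Theorem \ref{thm:slices}.

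Several ingredients have predecessors. The passage from balls to projections is that of Falconer and Kempton \cite{FK}. The study of extremal slices follows the philosophy of Shmerkin \cite{Shmerkin19}; see also \cite{Usuki}. Proposition \ref{prop:translate} is an elementary relative of Hochman's inverse theorem \cite{Hochman}. The comparison of two nearby projections in Section \ref{sec:slices} resembles an argument of Wu \cite{Wu}, and case (2) of Theorem \ref{thm:slices} uses an idea of Bourgain and Gamburd \cite{BoGa}.

Section \ref{sec:prelim} contains preliminaries, and Sections \ref{sec:translate} and \ref{sec:extremal} develop the two entropy tools. Theorems \ref{thm:slices} and \ref{thm:pointwise} are proved in Sections \ref{sec:slices} and \ref{sec:separation}. Section \ref{sec:formalism} completes the proofs of Theorem \ref{thm:main} and Proposition \ref{prop:example}.

\section{Preliminaries}\label{sec:prelim}

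Except in the proof of Proposition \ref{prop:example}, the set $X$ is dominated, irreducible and strongly separated, and $d=\dimh X<1$. Logarithms are to base $2$. The constants $c,C>0$, which may change from line to line, and those implicit in $O(\cdot)$ and $\asymp$ depend only on the maps and the measures in question, unless a subscript says otherwise. A term $o(n)$ may depend on everything fixed before $n$.

\subsection{Shift Space}

For a finite word $w=i_1\cdots i_n$ we write $|w|=n$, $A_w=A_{i_1}\cdots A_{i_n}$, $\fii_w=\fii_{i_1}\circ\cdots\circ\fii_{i_n}$, $\rev w=i_n\cdots i_1$, and $[w]$ for its cylinder. The prefix of $\iii$ of length $n$ is $\iii|_n$, and $\iii\wedge\jjj$ is the longest common prefix. A probability measure $\nu$ is \emph{quasi-Bernoulli} if $\nu([vw])\asymp\nu([v])\nu([w])$; full support will always be assumed. Such a measure is comparable to a shift-invariant quasi-Bernoulli measure, which is ergodic. If $\nu$ is invariant, then $\rev\nu([w])=\nu([\rev w])$ defines another invariant quasi-Bernoulli measure.

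\subsection{Domination}

Let $\rho(w)=|\det A_w|/\|A_w\|^2$ be the ratio of the singular values of $A_w$. \emph{Domination} means that $\rho(w)$ tends to zero exponentially in $|w|$. We fix $0<\lambda<1<L$ such that
\begin{equation}\label{eq:lambda}
 \rho(w)=O(\|A_w\|^{\lambda}),\qquad \|A_w\|^L=O(\rho(w)\|A_w\|).
\end{equation}
By \cite[Theorem B]{BG} and \cite[Lemma 2.2]{BM}, the projective actions of $(A_i^{-1})_i$ and $(A_i)_i$ have disjoint attractors $X_F$ and $Y_F$, and $|A_wu|\asymp\|A_w\||u|$ when $u$ spans a line in $Y_F$. Let $\UU$ be the set of such column vectors $u$, and let $\KK$ be the set of row vectors whose kernel belongs to $X_F$. Then $A_w\UU\subset\UU$, $\KK A_w\subset\KK$, and
\[
 |\xi u|\asymp|\xi||u|,\qquad |\xi A_w|\asymp|\xi|\|A_w\|,\qquad \|A_{vw}\|\asymp\|A_v\|\|A_w\|
\]
for $\xi\in\KK$ and $u\in\UU$. We fix unit vectors $\xi_0\in\KK$ and $u_0\in\UU$. Writing $\angle(\xi,\xi')=|\det(\xi,\xi')|/(|\xi||\xi'|)$, we obtain
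\begin{equation}\label{eq:angles}
 \angle(\xi A_w,\xi'A_w)\asymp\rho(w)\angle(\xi,\xi'),\qquad \angle(A_wu,A_wu')\asymp\rho(w)\angle(u,u')
\end{equation}
on $\KK$ and $\UU$. Decomposing $x\in\R^2$ along $u_0$ and $\ker(\xi A_w)$ gives, for unit $\xi\in\KK$,
\begin{equation}\label{eq:tube}
 |A_wx|=O\bigl(|\xi A_wx|+\rho(w)\|A_w\||x|\bigr).
\end{equation}
For $\aaa,\iii\in\Sigma$, let $\xi_\aaa\in\KK$ and $u_\iii\in\UU$ be unit vectors in the limiting directions of $\xi_0A_{\rev{\aaa|_n}}$ and $A_{\iii|_n}u_0$. We think of $\aaa$ as a past, read backwards. Each element of $\KK$ is a multiple of some $\xi_\aaa$.

\emph{Irreducibility} means that no line is preserved by all the $A_i$. It implies that $X_F$ and $Y_F$ are not singletons and that $X$ does not lie in a line.

\begin{lemma}\label{lem:holder}
Let $\nu$ be quasi-Bernoulli. There is $c>0$ such that, uniformly in unit $\xi\in\KK$, $u\in\UU$, $t\in\R$ and $r>0$, the sets
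\[
 \{\iii:|\xi\pi\iii-t|\le r\},\qquad\{\aaa:\angle(\xi_\aaa,\xi)\le r\},\qquad\{\iii:\angle(u_\iii,u)\le r\}
\]
have $\nu$-measure $O(r^c)$.
\end{lemma}

\begin{proof}
By irreducibility and the estimates above, there are $l\in\N$ and $c_1>0$ such that, for each of the three maps, every cylinder $[w]$ contains two cylinders of length $|w|+l$ whose images are at distance at least $c_1^{|w|+1}$. While this distance exceeds a fixed multiple of $r$, the set in question misses one of them, and so loses a fixed proportion of the mass of $[w]$. This can be repeated $\asymp\log(1/r)$ times.
\end{proof}

Let $\iii\lv n$ be the shortest prefix $w$ of $\iii$ with $\|A_w\|\le2^{-n}$, and let $\WW_n$ be the set of these words. For a past, always denoted by $\aaa$, let $\aaa\lv n$ be instead the shortest prefix $w$ with $\rho(\rev w)\le2^{-n}$. For a real number $t$, put $t\lv n=\lfloor2^nt\rfloor$.

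\subsection{Equilibrium States}

The potential in \eqref{eq:tau} is almost multiplicative. By \cite{Barreira,Mummert} it has a unique equilibrium state $\nu_q$, and
\[
 \nu_q([w])\asymp_q\mu([w])^q\|A_w\|^{-\tau(q)}.
\]
For invariant $\nu$, let $\chi(\nu)$, $h(\mu,\nu)$ and $h(\nu)$ be the limits of the $\nu$-means of $-\frac1n\log\|A_{\iii|_n}\|$, $-\frac1n\log\mu([\iii|_n])$ and $-\frac1n\log\nu([\iii|_n])$. The first two are continuous in $\nu$ and the third is upper semicontinuous. The variational principle says that $\tau(q)$ is the minimum of $(qh(\mu,\nu)-h(\nu))/\chi(\nu)$, attained only at $\nu_q$. Hence $\tau$ is concave and continuously differentiable, and
\begin{equation}\label{eq:derivative}
 \tau'(q)=\frac{h(\mu,\nu_q)}{\chi(\nu_q)},\qquad q\tau'(q)-\tau(q)=\frac{h(\nu_q)}{\chi(\nu_q)};
\end{equation}
compare \cite[\S\S3--4]{BKK}. Summing the Gibbs estimate over $\WW_n$ gives
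\begin{equation}\label{eq:moments}
 \sum_{w\in\WW_n}\mu([w])^q\asymp_q2^{-n\tau(q)}.
\end{equation}
A dominated irreducible tuple is strongly irreducible \cite[Lemma 2.10]{BKY}, so $d$ is the affinity dimension by \cite[Theorem 1.1]{BHR}. Thus $d=-\tau(0)$ and $\#\WW_n\asymp2^{dn}$.

\subsection{Slices}

Let $Z_n$ be the maximum, over unit $\xi\in\KK$ and intervals $Q$ of length $2^{-n}$, of the number of $w\in\WW_n$ for which $\xi\fii_w(X)$ meets $Q$. Since $Z_{m+n}=O(Z_mZ_n)$, the limit
\[
 \beta=\lim_{n\to\infty}\tfrac1n\log Z_n
\]
exists.

\begin{lemma}\label{lem:thin}
The set $X$ has thin slices if and only if $\beta=0$.
\end{lemma}

\begin{proof}
Each slice is covered by $Z_n$ sets of diameter $O(2^{-n})$, which gives one implication. Suppose that the slices are thin and let $\eps>0$. By strong separation $\pi^{-1}$ is H\"older. So for each line $\ell$ in a Furstenberg direction, $\pi^{-1}(\ell)$ is covered by the cylinders of a finite set $\Gamma$ of nonempty words with $\sum_{w\in\Gamma}\|A_w\|^\eps\le1$. By compactness, there are $r>0$ and finitely many such $\Gamma$ so that the preimage of any strip of width $r$ in a Furstenberg direction is covered by one of them.

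The map $\fii_w$ pulls a strip of width $2^{-n}$ in a Furstenberg direction back to another such strip of width $O(2^{-n}/\|A_w\|)$. We may therefore refine the cover repeatedly until all its words satisfy $\|A_w\|\asymp_\eps2^{-n}$. The sum of $\|A_w\|^\eps$ stays at most $1$, so $Z_n=O_\eps(2^{\eps n})$.
\end{proof}

\subsection{Entropy}

We write $H$ for Shannon entropy and $I$ for mutual information. If a random variable $W$ takes values in a finite set $F$, then
\begin{equation}\label{eq:gibbs}
 H(W)+\E\phi(W)\le\log\sum_{w\in F}2^{\phi(w)}
\end{equation}
for every function $\phi$, with equality when the law of $W$ is proportional to $2^\phi$. If this law has relative entropy $D$ with respect to a probability measure $P$, then for every set $E$ and function $z$,
\begin{equation}\label{eq:relative}
\begin{split}
 \Pr(W\in E)\log(1/P(E))&\le D+1,\\
 H(z(W))&\ge-\log\max_yP(z=y)-D.
\end{split}
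\end{equation}

\section{Entropy under Translations}\label{sec:translate}

This is the section where the assumption $d<1$ is used. We show that a projection of $X$ cannot absorb a random translation of positive entropy.

\begin{prop}\label{prop:translate}
For all $\delta>0$ and $C_0\ge1$ there is $\eps>0$ such that the following holds for every $C_1>0$ and all large $n$. Let $\jjj$ be a random element of $\Sigma$ and $W$ a finitely valued random variable. Let $\xi\in\KK$ and $g,z\in[-C_1,C_1]$ be functions of $W$ with $C_0^{-1}\le|\xi|\le C_0$, and put $t=\xi\pi\jjj+g$. If
\[
 I(W;t\lv n)\le\eps n,\quad I(W;(t+z)\lv n)\le\eps n,\quad H(\jjj\lv n\mid W,t\lv n)\ge(\beta-\eps)n,
\]
then $H(z\lv n)\le\delta n$.
\end{prop}

\begin{proof}
Implicit constants may depend on $C_0$. We use large integers $j,l,J$, chosen in this order, and we choose $\eps$ after them. Averages over $m$ are taken over $l\le m\le n-J$.

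\emph{Step 1.} Put $Y_m=(W,\jjj\lv m)$. Given $Y_{m-l}$, there are $O(1)$ possible values of $t\lv{m-l}$ and $O(2^{dl})$ possible values of $t\lv m$. Given also $t\lv m$, there are $O(Z_l)$ possible values of $\jjj\lv m$. Hence $I_m=I(t\lv m;Y_{m-l}\mid t\lv{m-l})$ satisfies
\[
 I_m\le H(t\lv m\mid t\lv{m-l})-H(\jjj\lv m\mid W,\jjj\lv{m-l})+\log Z_l+O(1).
\]
When we sum over $m$, the two entropies telescope to $l(H(t\lv n)-H(\jjj\lv n\mid W))+o(n)$. By the hypotheses,
\begin{align*}
 H(\jjj\lv n\mid W)&\ge H(\jjj\lv n\mid W,t\lv n)+H(t\lv n\mid W)-O(1)\\
 &\ge(\beta-2\eps)n+H(t\lv n)-O(1).
\end{align*}
So the average of $I_m$ is at most
\begin{equation}\label{eq:porous}
 \log Z_l-\beta l+2\eps l+O(1).
\end{equation}

\emph{Step 2.} Let $Q$ be a dyadic interval of length $2^{-m}$ which contains $z$ with positive probability. Call $Q$ \emph{spread} if two independent samples of $z$, conditioned on $z\in Q$, are at distance at least $2^{-m-j}$ with probability at least $2^{-j}$.

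Let $P$ and $\tilde P$ be the laws of $t$ and $t+z$ given $z\in Q$. For a dyadic interval $Q'\subset Q$ of length $2^{-m-J}$, define $P'$ and $\tilde P'$ in the same way. Let $e(Q')$ be the $\ell^1$-distance from $P'$ to $P$ plus that from $\tilde P'$ to $\tilde P$, both computed on the dyadic intervals of length $2^{-n}$. Call $Q$ \emph{regular} if the mean of $e(Q')$, given $z\in Q$, is at most $2^{-J}$. The chain rule gives
\[
 \sum_mI(z\lv{m+J};t\lv n\mid z\lv m)\le J\,I(W;t\lv n)\le J\eps n,
\]
and likewise for $t+z$. By the inequalities of Pinsker and Markov, the average probability that $z$ lies in an irregular interval is $O(2^J\sqrt{J\eps})$.

Suppose that $Q$ is spread and regular. Let $\psi$ be the uniform distribution on $[0,2^{-m}]$, let $T_u$ denote translation by $u$, and let $\|\cdot\|$ be the total variation norm. Moving mass by at most $2^{-m-J}$ changes the convolution with $\psi$ by $O(2^{-J})$. Passing through $\tilde P'$ and $P'$, we get
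\[
 \|(\tilde P-T_{z'}P)*\psi\|\le e(Q')+O(2^{-J}),
\]
where $z'$ is the left endpoint of $Q'$. There are two subintervals $Q',Q''$ which contain points at distance at least $2^{-m-j}$ and satisfy $e(Q')+e(Q'')\le2^{j+1-J}$. The difference $u$ of their left endpoints therefore satisfies
\[
 2^{-m-j-1}\le|u|\le2^{-m},\qquad\|(P-T_uP)*\psi\|=O(2^{j-J}).
\]
Let $\vartheta$ be the uniform distribution on the first $\lceil2^{l-m}/|u|\rceil$ multiples of $u$. If $J$ is large, then
\[
 \|P*\psi-P*\psi*\vartheta\|=O(2^{l+2j-J})\le1/l.
\]

Consider the entropy of a measure at dyadic scale $2^{-m}$, conditioned on scale $2^{-m+l}$. For each translate of $\vartheta$ it is $l-O(1)$, since $\vartheta$ has support of diameter $O(2^{l-m})$ and gives mass $O(2^{-l})$ to intervals of length $2^{-m}$. By concavity the same holds for $P*\psi*\vartheta$. This conditional entropy changes by $O(1)$ under a perturbation of total variation $1/l$, and also when mass is moved by $2^{-m}$. Thus
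\[
 H(t\lv m\mid t\lv{m-l},\,z\in Q)\ge l-O(1).
\]
Conditioning further on $Y_{m-l}$ reduces this entropy to at most $dl+O(1)$. For large $l$ we conclude that
\[
 I(t\lv m;Y_{m-l}\mid t\lv{m-l},\,z\in Q)\ge(1-d)l/2.
\]
As $z$ is a function of $Y_{m-l}$, the mean over $Q$ of the left-hand side is at most $I_m$. By \eqref{eq:porous}, the average probability that $z$ lies in a spread interval is at most
\begin{equation}\label{eq:spread}
 \frac2{1-d}\Bigl(\frac{\log Z_l+O(1)}l-\beta+2\eps\Bigr)+O(2^J\sqrt{J\eps}).
\end{equation}

\emph{Step 3.} If $Q$ is not spread, then some interval of length $2^{1-m-j}$ carries all but $2^{-j}$ of the conditional law of $z$. Hence $H(z\lv{m+j}\mid z\in Q)\le1+\log3+j2^{-j}\le4$. For spread $Q$ this entropy is at most $j$. Summing over $m$, we find that $H(z\lv n)/n$ is at most $4/j+o(1)$ plus the quantity \eqref{eq:spread}. This is less than $\delta$ when the parameters are chosen in the stated order.
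\end{proof}

\section{Extremal Slices}\label{sec:extremal}

We show that the largest slices of certain symbolic spaces occur simultaneously for two different functions. For $u\in\UU$ define
\[
 f_u(\aaa)=\frac{\det(\xi_\aaa,\xi_0)}{(\xi_\aaa u)(\xi_0u)}.
\]
This is an affine coordinate for the vector $\xi_\aaa/(\xi_\aaa u)$ on the line $\{\xi:\xi u=1\}$. We have $f_{\kappa u}=\kappa^{-2}f_u$ and
\[
 f_u(\aaa)-f_u(\aaa')=\frac{\det(\xi_\aaa,\xi_{\aaa'})}{(\xi_\aaa u)(\xi_{\aaa'}u)}.
\]
Since $\xi_{w\aaa}$ is parallel to $\xi_\aaa A_{\rev w}$, it follows that
\begin{equation}\label{eq:chart}
 f_u(w\aaa)=\det(A_{\rev w})\,f_{A_{\rev w}u}(\aaa)+\text{a constant independent of }\aaa.
\end{equation}

Two models will be treated together. Each has a space of points $\omega$, a class of functions $p$ called \emph{forms}, and a weight $\phi$.

\medskip\noindent
\emph{Model I.} Here $\omega=\iii\in\Sigma$, $p(\omega)=\zeta\pi\iii$ with $\zeta\in\KK$, and $\phi=0$.

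\smallskip\noindent
\emph{Model II.} Fix invariant quasi-Bernoulli measures $\nu,\nu'$. Here $\omega=(\iii,\aaa,\jjj)\in\Sigma^3$,
\[
 p(\omega)=\zeta\pi\iii\pm f_u(\aaa)+\xi\pi\jjj,\qquad\zeta,\xi\in\KK,\quad u\in\UU,
\]
and the \emph{cell} $\omega\lv n=(\iii\lv n,\aaa\lv n,\jjj\lv n)$ has weight
\[
 \phi(\omega\lv n)=\log\nu([\iii\lv n])+\log\nu'([\aaa\lv n]).
\]

A form has \emph{size} $K$ if the norms of its parameters lie in $[1/K,K]$. It then oscillates by $O_K(2^{-n})$ on each cell of level $n$. Let $\omega^m$ be what remains of $\omega$ after deleting $\omega\lv m$. By \eqref{eq:chart},
\begin{equation}\label{eq:renorm}
 p(\omega)=\text{const}+2^{-m}p^m(\omega^m),
\end{equation}
where the constant and the form $p^m$ depend only on $p$ and $\omega\lv m$. The parameters of $p^m$ are
\[
 2^m\zeta A_{\iii\lv m},\qquad(2^m|\det A_{\rev w}|)^{-1/2}A_{\rev w}u\quad\text{with }w=\aaa\lv m,\qquad2^m\xi A_{\jjj\lv m}.
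\]
So $p^m$ has size $O(K)$, and its parameters are images of those of $p$ under linear maps of norm $O(1)$. The concatenation of $\omega\lv m$ and $\omega^m\lv n$ differs from $\omega\lv{m+n}$ by $O(1)$ letters. In particular, each determines the other up to $O(1)$ choices, and $\phi$ is additive up to $O(1)$.

For a form $p$ of size $K$ and an interval $Q$ of length $2^{-n}$, sum $2^\phi$ over the cells of level $n$ whose image under $p$ meets $Q$. Let $S_n(K)$ be the supremum of these sums. Define $S_n^R(K)$ in the same way, but count only cells for which the direction of $\zeta A_{\iii\lv n}$ lies in a prescribed ball of radius $2^{-Rn}$, and take the supremum over the ball as well. For a number $b$, consider the following conditions:
\begin{enumerate}[(E1)]
\item $S_n(K)\le2^{bn+o(n)}$ for every $K$;
\item $\limsup_n\frac1n\log S_n(K)=b$ for some $K$;
\item there are $R\ge1$ and $c_0>0$ such that $S_n^R(K)\le2^{(b-c_0)n+o(n)}$ for every $K$.
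\end{enumerate}

Let $\omega$ be a random point and $p$ a finitely valued random form of size $K$, with any joint law. Their \emph{deficit} is
\[
 \Delta_n(p,\omega)=bn-H(\omega\lv n\mid p,\,p(\omega)\lv n)-\E\phi(\omega\lv n).
\]
Under (E1) it is at least $-o(n)$, by \eqref{eq:gibbs}. For $0\le m\le m'\le n$ put
\begin{align*}
 \Delta_{m,m'}=b(m'-m)&-H(\omega\lv{m'}\mid\omega\lv m,\,p,\,p(\omega)\lv n)\\
 &-\E\bigl(\phi(\omega\lv{m'})-\phi(\omega\lv m)\bigr).
\end{align*}

\begin{lemma}\label{lem:windows}
Assume \textup{(E1)}.
\begin{enumerate}[(1)]
\item If $p'$ is a form of size $O(K)$, determined by $p$ and $\omega\lv m$, which differs from $p^m$ by $O_K(2^{m-m'})$, then
\[
 \Delta_{m'-m}(p',\omega^m)-O_K(1)\le\Delta_{m,m'}\le\Delta_n(p,\omega)+o(n).
\]
\item Let $p,\tilde p$ be nonrandom forms of size $K$ with $\Delta_n(p,\omega),\Delta_n(\tilde p,\omega)\le\gamma n$. With probability at least $3/4$, the cell $\omega\lv m$ is such that, under the law conditioned on this cell, $\Delta_{n-m}(p^m,\omega^m)$ and $\Delta_{n-m}(\tilde p^m,\omega^m)$ are at most $8\gamma n+o(n)$.
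\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:renorm}, the variables $\omega\lv m$, $p$ and $p(\omega)\lv n$ determine $p'$ and leave $O_K(1)$ choices for $p'(\omega^m)\lv{m'-m}$. This gives the first inequality in (1). Taking $p'=p^m$ shows that $\Delta_{m,m'}\ge-o(n)$. The second inequality follows because $\Delta_n=\Delta_{0,m}+\Delta_{m,m'}+\Delta_{m',n}$. In (2), the same reasoning shows that each conditional deficit has mean at most $\Delta_{m,n}+O_K(1)\le\gamma n+o(n)$. Each is at least $-o(n)$, so Markov's inequality applies to their sum.
\end{proof}

\begin{prop}\label{prop:two}
Assume \textup{(E1)--(E3)} and let $\theta,\gamma\in(0,1)$. There is $K$ such that, for arbitrarily large $k$, there are a random point $\omega$ and nonrandom forms $p,\tilde p$ of size $K$, with first parameters $\zeta,\tilde\zeta$, satisfying
\[
 \angle(\zeta,\tilde\zeta)\ge2^{-\theta k},\qquad\Delta_k(p,\omega)\le\gamma k,\qquad\Delta_k(\tilde p,\omega)\le\gamma k.
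\]
\end{prop}

\begin{proof}
Call a sequence of random pairs $(p,\omega)$, attached to levels $n\to\infty$, \emph{extremal} if the forms have a common size and $\Delta_n(p,\omega)=o(n)$. Such sequences exist by (E2) and the case of equality in \eqref{eq:gibbs}. Let $h<\infty$ be the supremum of $\limsup H(\omega\lv n)/n$ over all extremal sequences. Let $\eps>0$ be small in terms of $\theta,\gamma,R,c_0$. Choose an extremal sequence, of size $K$ say, along which $H(\omega\lv n)\ge(h-\eps)n$.

\emph{A window almost independent of its past.} Fix an integer $M\ge6/\eps$ and put $k=\lfloor n/M\rfloor$. Round the parameters of $p$ with precision $2^{-k}$ to obtain a form $\bar p$ of size $K$ with $H(\bar p)\le6k+O_K(1)$. Let $m\in\{0,k,\ldots,(M-1)k\}$. By Lemma \ref{lem:windows}(1), $\Delta_k(\bar p^m,\omega^m)=o(k)$. So these pairs again form extremal sequences, and
\[
 H(\omega^m\lv k)\le hk+o(k).
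\]
On the other hand, the chain rule gives
\[
 \sum_mH(\omega^m\lv k\mid\bar p,\omega\lv m)\ge H(\omega\lv n)-H(\bar p)-o(k)\ge(h-2\eps)Mk-o(k).
\]
Consequently there is $m\ge k$ with
\begin{equation}\label{eq:independent}
 I(\omega^m\lv k;\bar p,\omega\lv m)\le4\eps k+o(k).
\end{equation}

\emph{The direction is random.} Put $l=\lfloor\theta k/R\rfloor$. Partition the projective line into arcs of length between $2^{1-Rl}$ and $2^{2-Rl}$, and let $\Theta$ be the arc containing the first parameter of $\bar p^m$. Given $\Theta$, $p$, $\omega\lv{m-l}$ and $p(\omega)\lv n$, the cell $\omega^{m-l}\lv l$ is confined to $O_K(1)$ of the families in the definition of $S_l^R(O(K))$. Indeed, the rounding moves the direction by $O_K(2^{-k})$, and the discrepancy of $O(1)$ letters amounts to one of finitely many projective maps. By (E3) and \eqref{eq:gibbs},
\[
 \Delta_{m-l,m}\ge c_0l-H(\Theta)-o(k).
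\]
The left-hand side is $o(k)$ by Lemma \ref{lem:windows}(1). Together with \eqref{eq:independent}, this gives $H(\Theta\mid\omega^m\lv k)\ge c_0l/2$ for large $k$.

\emph{Resampling the past.} Choose one point in each cell of level $k$, and let $\omega'$ be the point chosen in $\omega^m\lv k$. Put $p'=\bar p^m$, so that $\Delta_k(p',\omega')=o(k)$. Let $\tilde p'$ be a conditionally independent copy of $p'$ given $\omega'$, and let $\tilde\Theta$ be its arc. Write $E$ for the event that $\Theta$ and $\tilde\Theta$ are neither equal nor adjacent. Then
\[
 c_0l/2\le H(\Theta\mid\omega',\tilde\Theta)\le1+\log3+\Pr(E)(Rl+O(1)),
\]
so $\Pr(E)\ge c_0/(3R)$. On $E$, the two first parameters make an angle at least $2^{-\theta k}$.

By conditional independence and \eqref{eq:independent},
\[
 I(\omega';\tilde p'\mid p',p'(\omega')\lv k)\le I(\omega';\tilde p')\le4\eps k+o(k).
\]
Thus, when we condition on the value of $(p',\tilde p')$, the deficit of $p'$ has mean at most $4\eps k+o(k)$. By symmetry, so does that of $\tilde p'$. Both are always at least $-o(k)$. Hence for some value of $(p',\tilde p')$ in $E$ both deficits are at most $24R\eps k/c_0+o(k)\le\gamma k$. This value and the conditional law of $\omega'$ are as required.
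\end{proof}

\section{Slices in Furstenberg Directions}\label{sec:slices}

Both cases of Theorem \ref{thm:slices} imply the following condition on the matrices.
\begin{enumerate}[(N)]
\item For every $\eps>0$ there is $R$ such that, for all large $n$ and all $\xi,\xi'\in\KK$, at most $2^{\eps n}$ words $w$ of length $n$ satisfy $\angle(\xi A_w,\xi')\le2^{-Rn}$.
\end{enumerate}

\begin{prop}\label{prop:slices}
If \textup{(N)} holds, then $\beta=0$.
\end{prop}

\begin{proof}
Suppose that $\beta>0$. Model I satisfies (E1) and (E2) with $b=\beta$. It satisfies (E3) by (N), since the words in $\WW_n$ have length $\asymp n$. Apply Proposition \ref{prop:two} with $\theta=1/8$ and a small $\gamma$. We take $k$ large in terms of $\gamma$ and $K$, so that terms $o(k)$ are absorbed into $O(\gamma k)$.

Put $m=\lfloor k/(8L)\rfloor$ and $n=k-m$. Condition on a cell given by Lemma \ref{lem:windows}(2), and rename $p^m,\tilde p^m,\omega^m$ as $p,\tilde p,\iii$. Both deficits at level $n$ are $O(\gamma k)$. By \eqref{eq:lambda} and \eqref{eq:angles}, the new parameters satisfy $\angle(\zeta,\tilde\zeta)\asymp2^{-M}$ for an integer $M$ with
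\[
 \lambda m-O(1)\le M\le k/4+O(1).
\]
Thus $M\asymp k$ and $2M\le n$. After rescaling the two forms, we may assume that $|\zeta|=1$ and $\tilde\zeta=\zeta+2^{-M}\eta$, where $\eta\perp\zeta$ and $|\eta|\asymp1$.

Write $t=\zeta\pi\iii$, $\tilde t=\tilde\zeta\pi\iii$ and $W=\iii\lv M$. Let $z=\eta\fii_W(0)$. Then
\[
 \tilde t=t+2^{-M}z+O(2^{-2M}).
\]
Lemma \ref{lem:windows}(1) gives
\begin{equation}\label{eq:linear}
 H(\iii\lv{m_2}\mid\iii\lv{m_1},t\lv n)\ge\beta(m_2-m_1)-O(\gamma k)
\end{equation}
for $0\le m_1\le m_2\le n$, and the same holds for $\tilde t$. Moreover $H(W\mid t\lv M)\le\log Z_M$, and $\tilde t\lv M$ determines $t\lv M$ up to $O(1)$ choices. It follows that the three quantities
\begin{equation}\label{eq:three}
\begin{gathered}
 I(W;t\lv{2M}\mid t\lv M),\qquad I(W;\tilde t\lv{2M}\mid t\lv M),\\
 \beta M-H(\iii\lv{2M}\mid W,t\lv{2M})
\end{gathered}
\end{equation}
are at most $O(\gamma k)$. Each is the mean, over the values of $t\lv M$, of a quantity that is at least $-o(k)$.

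The pair $(t\lv M,z\lv M)$ locates $\pi\iii$ to within $O(2^{-M})$. Let $M'=\lfloor M/L\rfloor$. By strong separation and \eqref{eq:lambda}, the sets $\fii_w(X)$, $w\in\WW_{M'}$, are at mutual distance at least $c2^{-M}$. So \eqref{eq:linear} yields
\[
 H(z\lv M\mid t\lv M)\ge H(\iii\lv{M'}\mid t\lv M)-O(1)\ge\beta M/L-O(\gamma k).
\]
The entropy of $z\lv M$ never exceeds $M+O(1)$. Hence, with probability at least $\beta/(3L)$, the value of $t\lv M$ gives $z\lv M$ conditional entropy at least $\beta M/(2L)$. By Markov's inequality we can fix such a value for which the quantities \eqref{eq:three} are still $O(\gamma k)$.

Under this conditioning,
\[
 2^Mt-t\lv M=2^M\zeta A_W\,\pi\iii^M+g,
\]
where $g$ is a bounded function of $W$ and $|2^M\zeta A_W|\asymp1$. If $\gamma$ is small enough, Proposition \ref{prop:translate} applies to this variable at level $M$ with $\delta=\beta/(4L)$. It gives $H(z\lv M)\le\beta M/(4L)$, a contradiction.
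\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slices}]
By Proposition \ref{prop:slices} and Lemma \ref{lem:thin}, it suffices to verify (N). In case (1), remove the longest common suffix of two distinct words $v,w$ of length $n$. Then \eqref{eq:angles} shows that $\angle(\xi A_v,\xi A_w)\ge c^n$, and (N) follows.

In case (2), let $F$ be the set of words counted in (N). Fix $w_0\in F$ and put $g_w=A_wA_{w_0}^{-1}$ for $w\in F$. Then $\angle(\xi g_w,\xi)\le C^n2^{-Rn}$. In an orthonormal basis containing the direction of $\xi$, all the $g_w$ are therefore close to triangular, and
\[
 |\det(g_vg_w-g_wg_v)|\le C^n2^{-Rn},\qquad v,w\in F,
\]
with $C$ independent of $R$. This determinant is an integer polynomial in the entries of the matrices $A_i^{\pm1}$, of degree $O(n)$ and with coefficients of total size $2^{O(n)}$. By Liouville's inequality it vanishes if $R$ is large enough.

So $g_v$ and $g_w$ have a common complex eigenvector and generate a solvable group. Their images in the free group must then commute. Hence the images of all the $g_w$ lie in one cyclic subgroup. They are distinct and have word length at most $2n$, so $\#F\le4n+1$.
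\end{proof}

\section{Separation at Typical Points}\label{sec:separation}

Throughout this section $\beta=0$, and $\nu,\nu'$ are invariant quasi-Bernoulli measures. The next proposition is the core of the paper.

\begin{prop}\label{prop:core}
In Model II, $\limsup_n\frac1n\log S_n(K)<0$ for every $K$.
\end{prop}

\begin{proof}
Given $\iii\lv n$, $\aaa\lv n$ and $p(\omega)\lv n$, there are $O_K(Z_n)$ choices of $\jjj\lv n$. So (E1) holds with $b=0$.

To check (E3) with $R=1$, consider the words $w\in\WW_n$ of a given length for which $\zeta A_w$ lies in a given ball of radius $2^{-n}$. For $\aaa\in[\rev w]$, the direction $\xi_\aaa$ is within $O(2^{-\lambda n})$ of that ball. By Lemma \ref{lem:holder} for $\rev\nu$, these words have total $\nu$-mass $O(2^{-c\lambda n})$. There are $O(n)$ possible lengths, so $S_n^1(K)=O_K(nZ_n2^{-c\lambda n})$.

Suppose that the proposition is false, so that (E2) holds as well. Apply Proposition \ref{prop:two} with $\theta=\lambda/10$ and a small $\gamma$, and take $k$ large in terms of $\gamma$ and $K$. Write $D_n$ for the relative entropy of the law of $(\iii\lv n,\aaa\lv n)$ with respect to $\nu\times\nu'$. For any nonrandom form $p$ of size $O(K)$, the first observation of the proof gives
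\begin{equation}\label{eq:deficit}
 D_n+I\bigl((\iii\lv n,\aaa\lv n);p(\omega)\lv n\bigr)\le\Delta_n(p,\omega)+o(n).
\end{equation}
In particular, $D_k=O(\gamma k)$.

Put $m=\lfloor k/2\rfloor$ and $M=\lfloor\lambda m\rfloor$, so that $2\theta k\le M/2$. Let $p_1,p_2,p_3$ be the three summands of $p^m$. By \eqref{eq:lambda} and \eqref{eq:angles}, corresponding parameters of $p^m$ and $\tilde p^m$ make an angle $O(2^{-M})$. Therefore
\begin{equation}\label{eq:kappa}
 \tilde p^m=\kappa_1p_1+\kappa_2p_2+\kappa_3p_3+O_K(2^{-M}),
\end{equation}
where $|\kappa_i|\asymp_K1$. The number $\kappa_2$ depends only on $\aaa\lv m$, and we may take
\[
 \kappa_1=\kappa(A_{\iii\lv m}u_0),\qquad\text{where }\kappa(u)=\tilde\zeta u/\zeta u.
\]
For $u,u'\in\UU$ we have
\[
 |\kappa(u)-\kappa(u')|=\frac{|\det(\zeta,\tilde\zeta)\det(u,u')|}{|\zeta u||\zeta u'|}\asymp_K\angle(\zeta,\tilde\zeta)\angle(u,u').
\]
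So, for fixed $\aaa$, the inequality $|\kappa_1-\kappa_2|\le2^{-2\theta k}$ confines $u_\iii$ to a ball of radius $O_K(2^{-\theta k})$. By Lemma \ref{lem:holder} this event has $\nu\times\nu'$-measure $O_K(2^{-c\theta k})$. By \eqref{eq:relative}, its probability under the law of $\omega$ is $O(\gamma)$, which we may assume to be less than $1/2$.

We can therefore fix a cell $\omega\lv m$ for which
\begin{equation}\label{eq:different}
 |\kappa_1-\kappa_2|>2^{-2\theta k}
\end{equation}
and the conclusion of Lemma \ref{lem:windows}(2) holds. Condition on it, rename $p^m,\tilde p^m,\omega^m$ as $p,\tilde p,\omega$, and put $n=k-m\ge M$. Both deficits at level $n$ are $O(\gamma k)$. This remains true after replacing $\iii$ and $\aaa$ by fixed points of their cylinders of level $n$, so we may assume that $W=(\iii,\aaa)$ is determined by $(\iii\lv n,\aaa\lv n)$. With $\xi$ the third parameter of $p$, set
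\[
 t=\frac{p(\omega)}{|\xi|},\qquad z=\frac{(\kappa_1-\kappa_3)p_1(\iii)+(\kappa_2-\kappa_3)p_2(\aaa)}{\kappa_3|\xi|}.
\]
Then $t$ is the sum of $\xi\pi\jjj/|\xi|$ and a function of $W$. By \eqref{eq:kappa},
\[
 t+z=\frac{\tilde p(\omega)}{\kappa_3|\xi|}+O_K(2^{-M}).
\]
Applying \eqref{eq:deficit} to $p$ and to $\tilde p$ shows that $D_n$, $I(W;t\lv M)$ and $I(W;(t+z)\lv M)$ are all $O(\gamma M)$. Since $\beta=0$, the third hypothesis of Proposition \ref{prop:translate} is automatic. Thus, for any $\delta>0$, we have $H(z\lv M)\le\delta M$ provided that $\gamma$ was chosen small enough.

On the other hand, by \eqref{eq:different} one of $|\kappa_1-\kappa_3|$ and $|\kappa_2-\kappa_3|$ is at least $2^{-M/2-1}$. Fix the other variable and apply Lemma \ref{lem:holder}. It shows that each value of $z\lv M$ has $\nu\times\nu'$-measure $O_K(2^{-cM/2})$, where $c$ does not depend on $\gamma$. By \eqref{eq:relative}, $H(z\lv M)\ge cM/2-O(\gamma M)$. Taking $\delta=c/4$ gives a contradiction.
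\end{proof}

Let
\[
 G(\iii,\aaa)=\min\{|\xi_\aaa(\pi\iii-\pi\jjj)|:\jjj|_1\ne\iii|_1\}.
\]
This is the distance from the line $\pi\iii+\ker\xi_\aaa$ to the first level pieces that do not contain $\pi\iii$.

\begin{prop}\label{prop:gap}
There is $c>0$ such that $(\nu\times\nu')\{G\le r\}=O(r^c)$.
\end{prop}

\begin{proof}
We may take $r=2^{-2m}$ with $m$ large. Fix $\iii\lv m$ and $\aaa\lv m$. If $|\xi_\aaa(\pi\iii-\pi\jjj)|\le r$, then there are $O(Z_m)$ possibilities for $\jjj\lv m$. Fix one of them with $\jjj|_1\ne\iii|_1$, and fix a triple $(\iii^*,\aaa^*,\jjj^*)$ in the resulting cell which satisfies the inequality.

Write $\hat\xi_\aaa=\xi_\aaa/(\xi_\aaa u_0)$, $\xi^*=\hat\xi_{\aaa^*}$ and $f=f_{u_0}$. There is a fixed row vector $\eta\ne0$ with $\eta u_0=0$ such that $\hat\xi_\aaa=\xi^*+(f(\aaa)-f(\aaa^*))\eta$. Put $\kappa=\eta(\pi\iii^*-\pi\jjj^*)$. By strong separation $|\pi\iii^*-\pi\jjj^*|\asymp1$, whereas $\xi^*(\pi\iii^*-\pi\jjj^*)=O(r)$. Hence $|\kappa|\asymp1$. On the cell,
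\[
 \hat\xi_\aaa(\pi\iii-\pi\jjj)=\xi^*\pi\iii+\kappa f(\aaa)-\xi^*\pi\jjj-\kappa f(\aaa^*)+O(2^{-2m}).
\]
The first three terms make up a form $p$ of size $O(1)$. The inequality therefore confines $p^m(\omega^m)$ to a fixed interval of length $O(2^{-m})$.

By the quasi-Bernoulli property, the conditional measure of the pairs $(\iii,\aaa)$ for which this can happen is $O(S_m(K))$, with $K=O(1)$. In total $(\nu\times\nu')\{G\le r\}=O(Z_mS_m(K))$, and Proposition \ref{prop:core} finishes the proof.
\end{proof}

We now return from lines to balls. Define
\[
 G_n(\iii)=\|A_{\iii|_n}\|^{-1}\min\{|\pi\iii-\pi\jjj|:|\iii\wedge\jjj|=n\}>0.
\]

\begin{lemma}\label{lem:balls}
\begin{enumerate}[(1)]
\item Let $1\le l\le n$ and let $\iii=i_1i_2\cdots$ be random. Suppose that the joint law of the words $i_{n+1}\cdots i_{n+l}$ and $i_ni_{n-1}\cdots i_{n-l+1}$ is at most $\Lambda$ times the law given by $\nu\times\nu'$. Then $\Pr(G_n\le r)=O(\Lambda(r+2^{-l})^c)$, where the constants depend only on $X,\nu,\nu'$.
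\item If $\log G_n(\iii)\ge-o(n)$, then for every measure $\mu$ the lower and upper local dimensions at $\pi\iii$ are the lower and upper limits of $\log\mu([\iii|_n])/\log\|A_{\iii|_n}\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\iii'$ and $\aaa$ be any infinite words beginning with the two given words. Then $\angle(\xi_0A_{\iii|_n},\xi_\aaa)=O(2^{-cl})$. Since $|\pi\iii-\pi\jjj|\ge|\xi_0(\pi\iii-\pi\jjj)|$, we get $G(\iii',\aaa)=O(G_n(\iii)+2^{-cl})$. Now apply Proposition \ref{prop:gap}.

(2) The set $\pi([\iii|_n])$ lies in the ball about $\pi\iii$ of radius $C\|A_{\iii|_n}\|$. It contains all points of $X$ at distance less than $\|A_{\iii|_n}\|\min_{m<n}G_m(\iii)$ from $\pi\iii$. The logarithms of both radii are $(1+o(1))\log\|A_{\iii|_n}\|$, and consecutive norms are comparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pointwise}]
We may assume that $\nu$ is invariant. Lemma \ref{lem:balls}(1), with $l=n$, $\nu'=\rev\nu$ and $\Lambda=O(1)$, gives $\nu\{G_n\le n^{-2/c}\}=O(n^{-2})$. The Borel--Cantelli lemma proves the first assertion, and Lemma \ref{lem:balls}(2) gives the second.
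\end{proof}

\section{Multifractal Formalism}\label{sec:formalism}

Let $\mu$ be quasi-Bernoulli and write $\tau^*(s)=\inf_q(qs-\tau(q))$. This function is continuous on $[s_{\min},s_{\max}]$ and equals $-\infty$ elsewhere. We first construct a measure on each level set.

\begin{prop}\label{prop:measures}
Suppose that $X$ has thin slices. For each $s\in[s_{\min},s_{\max}]$ there is a probability measure $\nu$ such that $\dimloc(\mu,x)=s$ and $\dimloc(\nu,x)=\tau^*(s)$ for $\nu$-almost all $x$.
\end{prop}

\begin{proof}
If $s=\tau'(q)$, take $\nu=\nu_q$. The claim follows from Theorem \ref{thm:pointwise}, the subadditive ergodic theorem and \eqref{eq:derivative}.

Otherwise $s$ is an endpoint. Choose $q_j$ with $s_j=\tau'(q_j)\to s$, and write $\nu^j=\nu_{q_j}$ and $\chi_j=\chi(\nu^j)\asymp1$. There is $T_j$ such that, outside a set of $\nu^j$-measure $2^{-j}$, for all $n\ge T_j$ the numbers
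\[
 -\tfrac1n\log\|A_{\iii|_n}\|,\qquad-\tfrac1n\log\mu([\iii|_n]),\qquad-\tfrac1n\log\nu^j([\iii|_n])
\]
are within $1/j$ of $\chi_j$, $s_j\chi_j$ and $\tau^*(s_j)\chi_j$. Take $0=n_0<n_1<\cdots$, with $n_j$ very large in terms of $n_{j-1}$, $\nu^j$, $\nu^{j+1}$, $T_j$ and $T_{j+1}$. Let $\nu$ be the measure under which the blocks $i_{n_{j-1}+1}\cdots i_{n_j}$ are independent, the $j$th having the law given by $\nu^j$. By the Borel--Cantelli lemma and almost multiplicativity, $\nu$-almost surely
\[
 \frac{\log\mu([\iii|_n])}{\log\|A_{\iii|_n}\|}\to s,\qquad\frac{\log\nu([\iii|_n])}{\log\|A_{\iii|_n}\|}\to\tau^*(s).
\]

It remains to check the hypothesis of Lemma \ref{lem:balls}(2). We use part (1) of that lemma with $r=2^{-l}$. If $n$ is in the $j$th block and farther than $\sqrt n$ from its ends, take $l=\lfloor n^{1/3}\rfloor$ and the pair $\nu^j,\rev{\nu^j}$, so that $\Lambda=O_j(1)$. If $|n-n_j|\le\sqrt n$, take $l=\lfloor n^{3/4}\rfloor$ and the pair $\nu^{j+1},\rev{\nu^j}$, so that $\Lambda=2^{O_j(\sqrt n)}$. In both cases the resulting probability is at most $n^{-2}$ for $j\ge2$, provided that the $n_j$ grow fast enough. Hence almost surely $G_n\ge2^{-n^{3/4}}$ for all large $n$.
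\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $X$ has thin slices, and consider disjoint balls $B_i$ of radius $r$ centered in $X$. Choose $n$ with $2^{-n}\asymp r$ so that the pieces $\fii_w(X)$, $w\in\WW_n$, have diameter less than $r$. Each ball contains a piece and meets $O(Z_n)$ pieces, and each piece meets $O(1)$ balls. Use the first fact when $q\le0$ and the other two when $q>0$. By \eqref{eq:moments} and Lemma \ref{lem:thin},
\begin{equation}\label{eq:upper}
 \sum_i\mu(B_i)^q\le r^{\tau(q)-o(1)}.
\end{equation}

For the opposite bound, let $s=\tau'(q)$ and let $\nu$ be given by Proposition \ref{prop:measures}. By Egorov's theorem, both local dimensions are attained uniformly on a set of positive $\nu$-measure. A maximal disjoint family of balls of radius $r$ centered in this set has at least $r^{-\tau^*(s)+o(1)}$ members, each of $\mu$-measure $r^{s+o(1)}$. As $qs-\tau^*(s)=\tau(q)$, this proves \eqref{eq:mainLq} and the existence of the limit.

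Now let $s$ be arbitrary and $\eps>0$. The set $X(\mu,s)$ is a countable union of sets on which $r^{s+\eps}\le\mu(B(x,r))\le r^{s-\eps}$ for all small $r$, uniformly in $x$. By \eqref{eq:upper}, each of them has upper box dimension at most $qs-\tau(q)+|q|\eps$, and is empty if this number is negative. So $\dimp X(\mu,s)\le\tau^*(s)$ on $[s_{\min},s_{\max}]$, and the other level sets are empty. The inequality $\dimh X(\mu,s)\ge\tau^*(s)$ follows from Proposition \ref{prop:measures} and the mass distribution principle.

For the converse, suppose that $\beta>0$. Let $\mu$ be the equilibrium state with $\mu([w])\asymp\|A_w\|^d$, so that $\tau(q)=(q-1)d$. Choose $\xi_\aaa$ and an interval realizing $Z_n$, and put $w=\rev{\aaa\lv n}$. Then $\rho(w)\asymp2^{-n}$ and $\angle(\xi_0A_w,\xi_\aaa)=O(2^{-n})$. By \eqref{eq:tube}, the images under $\fii_w$ of the $Z_n$ pieces lie in one ball of radius $O(r)$, where $r=2^{-n}\|A_w\|\ge2^{-O(n)}$. This ball has measure at least $cZ_nr^d\ge r^{d-c}$ for large $n$. Hence $\tau(\mu,q)\le q(d-c)<\tau(q)$ for large $q$.
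\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
Take an irreducible triple with $A_1$ close to $\diag(\frac1{10},\frac1{100})$ and $A_2,A_3$ close to $\diag(\frac23,\frac1{10})$. It is dominated, and the unit vectors in $\KK$ are close to $\pm(1,0)$. Let the fixed points of $\fii_2$ and $\fii_3$ be close to $(0,0)$ and $(1,1)$. Let the fixed point $x_*$ of $\fii_1$ be close to either $(5,\frac12)$ or $(\frac12,\frac12)$. The second coordinate separates the three pieces. Since $2\cdot\frac23>1$, the affinity dimension exceeds one, and so does $\dimh X$ by \cite{BHR}. Let $\mu$ be the self-affine measure with weights $(\eps,\frac{1-\eps}2,\frac{1-\eps}2)$, where $\eps<\frac12$.

In the first case, $|\xi(x-x_*)|\ge1$ for all unit $\xi\in\KK$ and $x\in\fii_2(X)\cup\fii_3(X)$. Thus $G_n(111\cdots)\ge c$, and $\dimloc(\mu,x_*)$ exists and is at least $s_1=\log(1/\eps)/\log11$. In particular $\tau(\mu,q)\le qs_1$ for $q<0$.

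In the second case, let $X'$ be the attractor of $\fii_2,\fii_3$. For every $\xi\in\KK$, the convex hulls of $\xi\fii_2(X')$ and $\xi\fii_3(X')$ overlap. Applying this to all $\xi A_w$ shows that $\xi X'$ is an interval. It contains $\xi\fii_1(X')$, so by induction it contains every $\xi\fii_w(X')$. Hence $\xi X=\xi X'$. Every point of $\xi X$ thus has a coding without the letter $1$, and
\[
 \mu\{\jjj:|\xi\pi\jjj-t|\le r\}\ge cr^C
\]
for unit $\xi\in\KK$, $t\in\xi X$ and $r<1$, with $C$ independent of $\eps$.

Given $x=\pi\iii$ and a small $r$, let $w$ be the shortest prefix of $\iii$ with $\rho(w)\|A_w\|\le r$. By \eqref{eq:tube} and the last estimate, $\mu(B(x,Cr))\ge c\mu([w])\rho(w)^C$. If $w$ contains the letter $1$ exactly $n$ times, then $r=O(99^{-n})$ and $\mu([w])\ge\eps^n4^{-|w|}$, while $|w|=O(\log(1/r))$. Therefore
\[
 \mu(B(x,r))\ge c_\eps r^{s_2},\qquad s_2=\log(1/\eps)/\log99+C,
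\]
with $C$ independent of $\eps$. All local dimensions are at most $s_2$, and $\tau(\mu,q)\ge qs_2-2$ for $q<0$. For small $\eps$ we have $s_2<s_1$, which proves the proposition.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BHR} B.~B\'ar\'any, M.~Hochman, and A.~Rapaport. Hausdorff dimension of planar self-affine sets and measures. \emph{Invent. Math.} 216 (2019).
\bibitem{BKY} B.~B\'ar\'any, A.~K\"aenm\"aki, and H.~Yu. Finer geometry of planar self-affine sets. arXiv:2107.00983.
\bibitem{BF} J.~Barral and D.-J.~Feng. Multifractal formalism for almost all self-affine measures. \emph{Comm. Math. Phys.} 318 (2013).
\bibitem{Barreira} L.~Barreira. Nonadditive thermodynamic formalism: equilibrium and Gibbs measures. \emph{Discrete Contin. Dyn. Syst.} 16 (2006).
\bibitem{BKK} A.~Batsis, A.~K\"aenm\"aki, and T.~Kempton. Local dimension spectrum for dominated planar self-affine sets. arXiv:2401.13626.
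\bibitem{BG} J.~Bochi and N.~Gourmelon. Some characterizations of domination. \emph{Math. Z.} 263 (2009).
\bibitem{BM} J.~Bochi and I.~D.~Morris. Continuity properties of the lower spectral radius. \emph{Proc. Lond. Math. Soc.} 110 (2015).
\bibitem{BoGa} J.~Bourgain and A.~Gamburd. On the spectral gap for finitely-generated subgroups of $SU(2)$. \emph{Invent. Math.} 171 (2008).
\bibitem{CM} R.~Cawley and R.~D.~Mauldin. Multifractal decompositions of Moran fractals. \emph{Adv. Math.} 92 (1992).
\bibitem{CSWZ} A.~Cohen, P.~Shmerkin, H.~Wang, and D.~Zakharov. Spread-out Furstenberg sets II: general configurations and fractal restricted projections. arXiv:2610.13682.
\bibitem{Falconer} K.~J.~Falconer. Generalized dimensions of measures on self-affine sets. \emph{Nonlinearity} 12 (1999).
\bibitem{FK} K.~J.~Falconer and T.~Kempton. Planar self-affine sets with equal Hausdorff, box and affinity dimensions. \emph{Ergodic Theory Dynam. Systems} 38 (2018).
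\bibitem{FrK} J.~M.~Fraser and T.~Kempton. On the $L^q$-dimensions of measures on Hueter--Lalley type self-affine sets. \emph{Proc. Amer. Math. Soc.} 146 (2018).
\bibitem{Hochman} M.~Hochman. On self-similar sets with overlaps and inverse theorems for entropy. \emph{Ann. of Math.} 180 (2014).
\bibitem{HL} I.~Hueter and S.~P.~Lalley. Falconer's formula for the Hausdorff dimension of a self-affine set in $\R^2$. \emph{Ergodic Theory Dynam. Systems} 15 (1995).
\bibitem{JR} T.~Jordan and M.~Rams. Multifractal analysis for Bedford--McMullen carpets. \emph{Math. Proc. Cambridge Philos. Soc.} 150 (2011).
\bibitem{King} J.~F.~King. The singularity spectrum for general Sierpi\'nski carpets. \emph{Adv. Math.} 116 (1995).
\bibitem{LPZ} J.~Li, W.~Pan, and Z.~Zhang. Dimension of affine iterated function systems on $\R^d$. arXiv:2610.15485.
\bibitem{Mummert} A.~Mummert. The thermodynamic formalism for almost-additive sequences. \emph{Discrete Contin. Dyn. Syst.} 16 (2006).
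\bibitem{Shmerkin05} P.~Shmerkin. A modified multifractal formalism for a class of self-similar measures with overlap. \emph{Asian J. Math.} 9 (2005).
\bibitem{Shmerkin19} P.~Shmerkin. On Furstenberg's intersection conjecture, self-similar measures, and the $L^q$ norms of convolutions. \emph{Ann. of Math.} 189 (2019).
\bibitem{Testud} B.~Testud. Phase transitions for the multifractal analysis of self-similar measures. \emph{Nonlinearity} 19 (2006).
\bibitem{Usuki} S.~Usuki. On the $L^q$ dimension of stationary measures for M\"obius iterated function systems. arXiv:2501.13729.
\bibitem{Wu} M.~Wu. Projection theorems with countably many exceptions and applications to the exact overlaps conjecture. arXiv:2503.21923.
\end{thebibliography}

\end{document}
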